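\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{setspace}
\usepackage[T1]{fontenc}
\usepackage{charter}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{sectsty}
\sectionfont{\centering}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\prob}{\mathbb{P}}

\title{\bf A counting proof of the bound on temporal cliques in subcritical random temporal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setstretch{1.2}
\maketitle

\begin{abstract}
Put the edges of an Erd\H{o}s--R\'enyi graph $G(n,p)$ in random order, and call a set of vertices a \emph{temporal clique} if each member can reach every other along an increasing path. For $p=c\log n/n$ with $0<c<1$, Atamanchuk, Devroye and Lugosi stated that, with high probability, no temporal clique has more than $\lceil \frac1{1-c}+1\rceil$ vertices. In this note we prove the bound $\max\{4,\lfloor\frac1{1-c}\rfloor+2\}$ by a short counting argument. The two bounds are equal unless $c\le 1/2$ or $\frac1{1-c}$ is an integer. In those cases ours is larger by one, and we show that the earlier statement is false. The corrected bound is best possible for every $c$.
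\end{abstract}

\section{Introduction}\label{intro}

A \emph{temporal graph} is a finite simple graph whose edges are linearly ordered. A path is \emph{increasing} if it traverses its edges in this order, and $u$ \emph{reaches} $v$ if some increasing path leads from $u$ to $v$. A \emph{temporal clique} is a set of vertices each of which reaches all the others. The paths are allowed to leave the set, so every subset of a temporal clique is again one.

We work with the \emph{random simple temporal graph} (RSTG) of Casteigts, Raskin, Renken and Zamaraev \cite{CRRZ}. Each edge $e$ of $K_n$ receives an independent \emph{time stamp} $U_e$, uniform on $[0,1]$. The edges with $U_e\le p$ are kept and are ordered by their time stamps. Logarithms are natural, and ``with high probability'' means with probability tending to $1$ as $n\to\infty$.

Reachability in an RSTG changes on the scale $p=c\log n/n$. Sharp thresholds for several kinds of connectivity were found in \cite{CRRZ}, and Broutin, Kam\v{c}ev and Lugosi \cite{BKL} determined the lengths of extremal increasing paths. Becker et al.\ \cite{Becker} showed that, with high probability, the largest temporal clique has $n-o(n)$ vertices when $c>1$ and $o(n)$ vertices when $c<1$. For $c<1$, Atamanchuk, Devroye and Lugosi \cite[Theorem 1]{ADL} stated the constant upper bound $\lceil\frac1{1-c}+1\rceil$ and conjectured that it is sharp. (We refer throughout to the arXiv version of their paper.) Their argument, the only earlier one we know of, combines moment estimates for a temporal branching process, a coupling of that process with the graph, and negative association.

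Our main purpose is to give an elementary proof of their theorem, with a correction that turns out to be necessary. Set
\[
M(c)=\max\left\{4,\ \left\lfloor\frac1{1-c}\right\rfloor+2\right\}.
\]

\begin{theorem}\label{main}
Fix $c\in(0,1)$ and let $G$ be an RSTG with $p=c\log n/n$. With high probability, every temporal clique of $G$ has at most $M(c)$ vertices.
\end{theorem}

If $c>1/2$ and $\frac1{1-c}$ is not an integer, then $M(c)=\lceil\frac1{1-c}+1\rceil$, and Theorem \ref{main} is exactly the statement of \cite{ADL}. For the remaining values of $c$, the number $M(c)$ is larger by one. The next result shows that the statement of \cite{ADL} is false for each of these values. It also confirms their conjecture for all other values.

\begin{theorem}\label{sharp}
In the setting of Theorem \ref{main}, the probability that $G$ has a temporal clique of size $M(c)$ is bounded away from $0$ as $n\to\infty$. It tends to $1$ unless $\frac1{1-c}$ is an integer greater than $2$.
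\end{theorem}

We do not decide whether the probability tends to $1$ in the excluded cases. The counterexample for $c\le1/2$ is easy to describe: a $4$-cycle whose two earliest edges are disjoint is a temporal clique of size $4$, whereas the bound in \cite{ADL} is $3$. The gap in \cite{ADL} is in the final first-moment computation. There the sets of vertices reached from, or reaching, the members of the clique are treated as if they were placed independently given their sizes. This overlooks paths that share edges, and for $c<1/2$ it would exclude triangles as well.

The proof of Theorem \ref{main} is one union bound over the possible unions of paths that witness a clique. Up to logarithmic factors, each unit of excess of edges over vertices costs a factor $n$, and each path that can be in progress at the same time as the others gains a factor $e^{np}=n^c$. A deterministic inequality, Lemma \ref{width}, compares these two quantities. Cutting paths into an early and a late part is an idea used in \cite{ADL} at time $p/2$; we apply it at every time. Counting sparse graphs by their excess, with vertices of degree two treated separately, is a standard technique (see \cite{JLR}). The proof of Theorem \ref{main} occupies Sections \ref{cert} and \ref{upper} and uses no outside results. Section \ref{lower} is needed only for Theorem \ref{sharp}.

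\section{Temporal certificates}\label{cert}

Fix an integer $m\ge5$ and put $\rho=\frac{m-2}{m-3}$. A \emph{certificate} is a temporal graph $H$ with $m$ distinguished vertices, the \emph{terminals}, that is the union of $m(m-1)$ increasing paths, one from each terminal to each other terminal. The other vertices of $H$ are \emph{relays}. A certificate is connected, and its relays have degree at least two. A temporal graph with a temporal clique of size $m$ contains a certificate.

Suppose that $H$ has $\ell$ edges and $\nu$ vertices. Its \emph{excess} is $x=\ell-\nu$. Given $t\in\{0,\ldots,\ell\}$, call the first $t$ edges \emph{early} and the rest \emph{late}. A relay is \emph{active} at $t$ if it meets both an early and a late edge. Let $w_t$ be the number of such relays.

\begin{lemma}\label{width}
Every certificate has $x\ge1$, and $w_t\le\rho x$ for all $t$.
\end{lemma}

\begin{proof}
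Fix $t$. Let $H^-$ consist of the early edges, their endpoints and all the terminals. Define $H^+$ in the same way from the late edges. These graphs share $m+w_t$ vertices, namely the terminals and the active relays. Let $a$ and $b$ be the numbers of components of $H^-$ and $H^+$.

Each defining path of $H$ consists of early edges followed by late edges, where either part may be empty. Hence every component of $H^-$ or $H^+$ contains a terminal, and $a,b\le m$. Write $A_u$ and $B_u$ for the components of the terminal $u$ in $H^-$ and $H^+$. The two parts of the path from $u$ to $v$ meet at a vertex of $A_u\cap B_v$, and also $u\in A_u\cap B_u$. So every component of $H^-$ meets every component of $H^+$, which gives
\begin{equation}\label{product}
ab\le m+w_t.
\end{equation}
Spanning forests of $H^-$ and $H^+$ have $(\nu+m+w_t)-a-b$ edges in total. If $z$ is the number of remaining edges and $d=a+b-m$, then $x=w_t+z-d$. The inequality $w_t\le\rho x$ is therefore equivalent to
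\begin{equation}\label{goal}
(m-2)d\le w_t+(m-2)z.
\end{equation}

Suppose first that $a,b\le m-1$. We may assume that $d\ge1$. Expanding $(m-1-a)(m-1-b)\ge0$ gives $ab\ge(m-1)(d+1)$. By \eqref{product}, $w_t\ge(m-1)d-1\ge(m-2)d$, as required.

Otherwise we may assume that $a=m$, since reversing the order of the edges exchanges $a$ and $b$. Then $d=b$, and $u$ is the only terminal in $A_u$. Each component of $H^+$ with a cycle contributes at least $1$ to $z$. To prove \eqref{goal}, it thus suffices to find $m-2$ active relays in each component $B$ of $H^+$ that is a tree. Call a terminal $u$ \emph{exceptional} if $A_u\cap B=\{u\}$. If $u$ and $v$ are distinct exceptional terminals, then the two parts of the path from $u$ to $v$ meet at $u$, so this path lies in $B$. So does the path from $v$ to $u$. The unique path between $u$ and $v$ in $B$ is then increasing in both directions, so it is a single edge. A tree has no triangle, so at most two terminals are exceptional. For every other terminal $u$, the set $A_u\cap B$ contains an active relay. These relays are distinct because the $A_u$ are disjoint. This proves \eqref{goal}.

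Finally, suppose that $x\le0$. Then $w_t=0$ for all $t$, so there are no relays, and $\ell\le\nu=m$. At $t=2$ we have $a=m-2$ and $b\ge m-(\ell-2)\ge2$. Now \eqref{product} gives $2(m-2)\le m$, contrary to $m\ge5$.
\end{proof}

Having few active relays leaves few choices when a certificate is built one edge at a time. In the next lemma, isomorphisms preserve the order of the edges and the set of terminals.

\begin{lemma}\label{count}
Up to isomorphism, there are at most $\ell^{16mx}(\rho x)^\ell$ certificates with $\ell$ edges and excess $x\ge 1$.
\end{lemma}

\begin{proof}
Call a vertex \emph{plain} if it is a relay of degree two, and a \emph{junction} otherwise. Call an edge \emph{special} if it meets a junction. The sum of $\deg(v)-2$ over all junctions is $2x$. We have $\deg(v)\le3(\deg(v)-2)+4$ for terminals and $\deg(v)\le3(\deg(v)-2)$ for the other junctions. Hence there are at most $6x+4m$ special edges. Any other edge is an inner edge of an increasing path, so it is the second edge at one of its endpoints and the first edge at the other.

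Number the vertices $1,\ldots,\nu$: first the terminals, then the other junctions, and then the plain vertices in order of first appearance. Record the number of junctions, and list the rank and the two endpoints of each special edge. As $\nu\le\ell$, the number of possible records is at most $\ell\cdot(\ell^3)^{6x+4m}\le\ell^{16mx}$.

Given the record, we rebuild the edges in increasing order. If the $t$-th edge is not on the list, then one of its endpoints is the first plain vertex that has not yet appeared. The other is a plain vertex that meets exactly one of the first $t-1$ edges. Every such vertex is active at $t-1$, so Lemma \ref{width} leaves at most $\rho x$ choices. Each record thus belongs to at most $(\rho x)^\ell$ certificates.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{upper}

Take $m=M(c)+1$. Then $m\ge5$ and $m-2>\frac1{1-c}$, and the latter inequality says that $c\rho<1$. We show that, with high probability, $G$ contains no certificate with $m$ terminals.

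Any $\ell$ given edges of $K_n$ are present in $G$, in a prescribed order, with probability $p^\ell/\ell!$. In particular, the expected number of increasing paths with $L=\lceil8\log n\rceil$ edges is at most
\[
n^{L+1}\frac{p^L}{L!}\le n\left(\frac{enp}{L}\right)^L\le n\left(\frac e8\right)^L\longrightarrow0.
\]
So, with high probability, every certificate in $G$ has at most $\Lambda=m^2L$ edges.

A certificate with $\ell$ edges and excess $x$ has $\ell-x$ vertices, so it can be placed in $K_n$ in at most $n^{\ell-x}$ ways. By Lemmas \ref{width} and \ref{count}, the probability that $G$ contains a certificate with at most $\Lambda$ edges is at most
\[
\sum_{x\ge1}\sum_{\ell\le\Lambda}\Lambda^{16mx}(\rho x)^\ell\,n^{\ell-x}\,\frac{p^\ell}{\ell!}
\ \le\ \sum_{x\ge1}\Lambda^{16mx}\,n^{-x}\,e^{\rho xnp}
\ =\ \sum_{x\ge1}\left(\Lambda^{16m}\,n^{c\rho-1}\right)^x.
\]
This tends to $0$, because $\Lambda=O(\log n)$ and $c\rho<1$. \qed

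\section{Proof of Theorem \ref{sharp}}\label{lower}

We use two constructions. The first is the classical four-person gossip scheme \cite{BS}, and the second routes all paths through one vertex. They are small versions of the pivotal square and the pivot used in \cite{CRRZ} to build spanners.

The second construction needs a lower bound on reachable sets. Let $G^+$ be the subgraph of $G$ with time stamps in $(2/n,p]$, and let $R(v)$ be the set of vertices other than $v$ that $v$ reaches in $G^+$. The following estimate is a variant of the analysis of foremost trees in \cite{CRRZ}; the same sum of exponentials appears in Janson \cite{Janson}.

\begin{lemma}\label{growth}
For every $\epsilon>0$ there is a $\theta>0$ such that $\prob(|R(v)|\ge4\theta n^c)\ge1-\epsilon$ for all large $n$.
\end{lemma}

\begin{proof}
Start with only $v$ reached at time $\tau_1=2/n$, and reveal the vertices that it reaches in $K_n$ as time runs up to $1$. Let $\tau_j$ be the time at which the $j$-th vertex is reached, with $\tau_j=1$ if this never happens. When $\tau_j<1$, there are $j(n-j)$ pairs joining a reached vertex to an unreached one. The history up to $\tau_j$ says only that the time stamp of each such pair avoids a certain interval ending at $\tau_j$. Given the history, these time stamps are independent, and each lies in $(\tau_j,\tau_j+s]$ with probability at least $s$, provided that $\tau_j+s\le1$. Hence, for all $s\ge0$,
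\[
\prob(\tau_{j+1}-\tau_j>s\mid\text{history up to }\tau_j)\le e^{-j(n-j)s}.
\]
Let $N=\lceil4\theta n^c\rceil$. It follows that $n(\tau_{N+1}-\tau_1)$ is stochastically dominated by a sum of independent exponential variables with means $\frac{n}{j(n-j)}$, $1\le j\le N$. This sum has mean at most $c\log n+\log(4\theta)+1+o(1)$ and variance at most $2+o(1)$. Since $n(p-\tau_1)=c\log n-2$, Chebyshev's inequality gives $\prob(\tau_{N+1}>p)\le\epsilon$ when $\theta$ is small enough and $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $k=\lfloor\frac1{1-c}\rfloor$, and suppose first that $k\le2$, so that $M(c)=4$. Consider a $4$-cycle whose two earliest edges are disjoint. Each vertex reaches its neighbours directly, and it reaches the opposite vertex by an early edge followed by a late one. The cycle is therefore a temporal clique. A third of the orderings of a $4$-cycle have this form. Now split the vertex set into $K$ nearly equal parts, with $K$ fixed. A random graph whose expected degree tends to infinity contains a $4$-cycle with high probability \cite[Chapter 3]{JLR}, so with high probability each part contains one. Given the underlying graph, choose one cycle in each part; their orderings are independent and uniform. Thus $G$ has no temporal clique of size $4$ with probability at most $(2/3)^K+o(1)$, and $K$ is arbitrary.

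Now suppose that $k\ge3$, so that $M(c)=k+2$. Fix $\epsilon\in(0,1/4)$ and take $\theta$ from Lemma \ref{growth}. Let $V_1=\{1,\ldots,\lfloor n/2\rfloor\}$ and let $V_2$ be its complement. Call $v\in V_1$ \emph{good} if there are disjoint sets $D_v,D_v'\subseteq V_2$, containing no neighbour of $v$ in $G^+$, with
\[
D_v\subseteq R(v),\qquad |D_v|=\lceil\theta n^c\rceil,\qquad |D'_v|=\lceil n/4\rceil.
\]
Given its size, $R(v)$ is a uniformly random set of vertices other than $v$. So when $|R(v)|\ge4\theta n^c$, at least a third of it lies in $V_2$ with high probability. Also, $v$ has degree at most $\log^2n$ with high probability. Hence, for large $n$, each $v\in V_1$ is good with probability at least $1-2\epsilon$. By Markov's inequality, with probability at least $1-4\epsilon$, at least half of $V_1$ is good, which gives at least $n/5$ good vertices.

Condition on such a $G^+$, including its time stamps, and fix the sets $D_v$ and $D_v'$. The pairs outside $G^+$ have independent time stamps, which lie in each of $[0,1/n]$ and $(1/n,2/n]$ with probability at least $1/n$. For good $v$, let $E_v$ be the event that there are distinct $u_1,\ldots,u_k\in D_v$ and a vertex $u_0\in D'_v$ with
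\[
U_{vu_1},\ldots,U_{vu_k}\le1/n<U_{vu_0}\le2/n.
\]
On $E_v$, the set $\{v,u_0,\ldots,u_k\}$ is a temporal clique. Indeed, $v$ is adjacent to all the other members, and each $u_i$ with $i\ge1$ reaches $u_0$ through $v$. Moreover, any $u_i$ reaches any other $u_j$ with $j\ge1$ by stepping to $v$ and continuing in $G^+$. (This is an increasing walk, and so it contains an increasing path.)

The events $E_v$ depend on disjoint sets of pairs, so they are conditionally independent. For large $n$, each has conditional probability at least
\[
(1-o(1))\,\frac{(\theta n^{c-1})^k}{k!}\,\bigl(1-e^{-1/4}\bigr)\ \ge\ \gamma\,n^{-k(1-c)},
\qquad\text{where }\gamma=\frac{\theta^k}{5\cdot k!}.
\]
Therefore $G$ has a temporal clique of size $k+2$ with probability at least
\[
(1-4\epsilon)\left(1-\exp\left(-\frac{\gamma}{5}\,n^{1-k(1-c)}\right)\right).
\]
Since $k(1-c)\le1$, this is bounded away from $0$. If $\frac1{1-c}$ is not an integer, then $k(1-c)<1$ and the bound tends to $1-4\epsilon$. As $\epsilon$ is arbitrary, the theorem follows.
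\end{proof}

\end{document}
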